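\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Split quasi-cocycles with coefficients in uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QC}{\widetilde{QC}}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bestvina, Bromberg
and Fujiwara that $H^2_b(F_2;\rho)$ is infinite dimensional whenever
$\rho$ is a representation by linear isometries of a nonzero uniformly
convex Banach space. The only analytic fact used is that a bounded set
has a unique circumcenter. The case of acylindrically hyperbolic
groups follows, as in their paper, by extension from a hyperbolically
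embedded subgroup. If the circumcenter is replaced by a
Ryll-Nardzewski fixed point, the proof covers all reflexive spaces,
which answers a question of Rolli.
\end{abstract}

\section{Introduction}

\subsection{Quasi-cocycles and bounded cohomology}

Suppose that a group $G$ acts by linear isometries on a real or
complex Banach space $E$. As in \cite{BBF}, we call such an action
$\rho$ a {\it unitary representation}, and we abbreviate $\rho(g)x$ to
$gx$. A function $H:G\to E$ is a {\it quasi-cocycle} if its {\it defect}
$$\Delta(H)=\sup_{g,g'\in G}|H(gg')-H(g)-gH(g')|$$
is finite, and a {\it cocycle} if the defect is zero. For example,
$g\mapsto v-gv$ is a cocycle for each $v\in E$. A cocycle $F$ gives an
affine action $x\mapsto gx+F(g)$ of $G$. The zero set of $F$ is the
stabilizer of the origin for this action, so it is a subgroup.

A quasi-cocycle is {\it essential} if it is not the sum of a cocycle
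and a bounded function. Write $\QC(G;\rho)$ for the space of
quasi-cocycles modulo such sums. The coboundary operator identifies it
with the kernel of the comparison map $H^2_b(G;\rho)\to H^2(G;\rho)$.
When $G$ is free, this kernel is all of $H^2_b(G;\rho)$.

\subsection{Uniform convexity and main result}

Brooks \cite{brooks} produced essential quasi-cocycles $F_2\to\mathbb
R$, for the trivial representation, by counting subwords. Regular
representations on $\ell^p$ were later treated for large classes of
groups; see \cite{ham,HO}. The following theorem, which places no
condition on the representation, is due to Bestvina, Bromberg and
Fujiwara \cite{BBF}. Our purpose is to give it a simpler proof.

\begin{thm}[see Theorem \ref{free}]\label{main}
If $E\neq0$ is a uniformly convex Banach space, then $\QC(F_2;\rho)$
is infinite dimensional for every unitary representation $\rho$ of
$F_2$ on $E$.
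\end{thm}

The proof in \cite{BBF}, the only earlier one we know of, uses vector
valued Brooks quasi-cocycles and has three parts. An estimate with
norming functionals, applied to words padded with buffers, shows that
the quasi-cocycles are unbounded. The Ryll-Nardzewski theorem, applied
to two subgroups, shows that a nearby cocycle would be bounded. Both
steps assume that no nonabelian subgroup fixes a nonzero vector, and a
third argument, with invariant functionals and quasi-morphisms, covers
the remaining representations.

We use instead the {\it split} quasi-cocycles of Rolli
\cite{rolli1,rolli2} and Thom \cite[Lemma 5.1]{thom}. Such a
quasi-cocycle $H$ satisfies the cocycle identity exactly on the
semigroup $S$ generated by $ab,a^2b,a^3b,\dots$. If $F$ is a cocycle
and $H-F$ is bounded, then $S$ acts on $E$ by affine isometries with a
bounded orbit, and so it fixes a point. This says that $H$ agrees on
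$S$ with a cocycle of $F_2$. But a cocycle is determined by its values
at $ab$ and $a^2b$, while $H(a^nb)$ can be any bounded sequence. There
is no separate proof of unboundedness and no division into cases.

Some of the ingredients have precedents. Exact additivity on a family
of words appears in \cite[Section 3.2]{BBF}, and fixed points for
subgroups appear in \cite[Section 3.3]{BBF} and in \cite{rolli2}. Rolli
also tests his quasi-cocycles on products of the words $a^nb$. The step
added here is to apply the fixed point argument to the difference
$H-F$, on a semigroup.

The proof of Theorem \ref{main} quotes no outside results. In Section
\ref{s:embedded} we combine it with the same theorems of
\cite{DGO,HO,osin} that are used in \cite{BBF}, and recover the general
form of their result.

\begin{cor}\label{acyl}
Let $G$ be acylindrically hyperbolic, with maximal finite normal
subgroup $K$. If $\rho$ is a unitary representation of $G$ on a
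uniformly convex Banach space and $\rho(K)$ fixes a nonzero vector,
then $\QC(G;\rho)$, and hence $H^2_b(G;\rho)$, is infinite dimensional.
\end{cor}

\subsection{Known results for other Banach spaces}

\begin{itemize}
\item Rolli \cite{rolli2} showed that split quasi-cocycles span an
infinite dimensional subspace of $H^2_b(F_2;\rho)$ when $E\ne0$ is
finite dimensional, and for the regular representation on
$\ell^p(F_2)$, $1\le p<\infty$. At the end of \cite[Section 2]{rolli2}
he asks whether this holds for all reflexive $E$. It does, by Remark
\ref{reflexive}.
\item Some hypothesis on $E$ is needed. The space $\QC(F_2;\rho)$
vanishes for the regular representations on $\ell^\infty(F_2)$ and on
$c_0(F_2)$; see \cite{BBF}.
\end{itemize}

\section{Quasi-cocycles from syllables}\label{s:split}

This section recalls the case of the Rolli--Thom construction that we
need, with its proof. Fix a unitary representation of $F_2=\langle
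a,b\rangle$ on $E$. Let $V(E)$ be the vector space of bounded sequences
$e=(e_n)_{n\ge1}$ in $E$ with
$$e_1=e_2=0.$$
Given $e\in V(E)$, define $H=H_e$ on powers of the generators by
$$H(a^n)=e_n,\qquad H(a^{-n})=-a^{-n}e_n,\qquad H(b^m)=0
\qquad(n\ge1,\ m\in\mathbb Z).$$
Each $g\in F_2$ is uniquely a product $x_1\cdots x_k$ of {\it
syllables}, that is, of nontrivial powers of $a$ and of $b$ in
alternation. Set
$$H(g)=H(x_1)+x_1H(x_2)+\cdots+x_1\cdots x_{k-1}H(x_k).$$
Then $H_e$ depends linearly on $e$, and
\begin{equation}\label{concat}
H(gg')=H(g)+gH(g')
\end{equation}
whenever no syllables merge or cancel in the product $gg'$. Moreover
$H$ is {\it anti-symmetric}, meaning that
\begin{equation}\label{anti}
H(g^{-1})=-g^{-1}H(g)\qquad\text{for all } g.
\end{equation}
Indeed, \eqref{anti} holds for syllables by definition, and follows in
general from \eqref{concat} by induction.

\begin{prop}\label{qc}
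$H=H_e$ is a quasi-cocycle, with $\Delta(H)\le3\sup_n|e_n|$.
\end{prop}

\begin{proof}
Given $g,g'\in F_2$, cancel as many whole syllables as possible in
$gg'$. After that, at most one pair of syllables merges. So we can
write
$$g=uxt,\qquad g'=t^{-1}yw,\qquad gg'=u(xy)w,$$
where $x,y$ are powers of the same generator (both trivial if nothing
merges), and no syllables merge or cancel between the three factors of
any of these products. Expand using \eqref{concat}. The terms
containing $H(u)$ and $H(w)$ cancel, and by \eqref{anti} so do those
containing $H(t^{\pm1})$. What remains is
$$H(gg')-H(g)-gH(g')=u\bigl(H(xy)-H(x)-xH(y)\bigr),$$
which has norm at most $3\sup_n|e_n|$.
\end{proof}

\section{Nontriviality of split quasi-cocycles}\label{s:nontrivial}

\subsection{Uniformly convex spaces and circumcenters}

\begin{definition}[Clarkson \cite{clarkson}]\label{uc}
The Banach space $E$ is {\it uniformly convex} if to each $\epsilon>0$
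corresponds a $\delta>0$ such that any two points of the closed unit
ball at distance at least $\epsilon$ have a midpoint of norm at most
$1-\delta$.
\end{definition}

The next lemma is the classical circumcenter argument. Note that it
requires only $T(X)\subset X$, and not $T(X)=X$.

\begin{lemma}\label{center}
Let $X$ be a nonempty bounded subset of a uniformly convex Banach space
$E$. There is a point $v\in E$ that is fixed by every bijective
isometry $T:E\to E$ with $T(X)\subset X$.
\end{lemma}

\begin{proof}
We may assume that $X$ has more than one point. Then the continuous
function $r(p)=\sup_{x\in X}|p-x|$ on $E$ has infimum $R>0$. Suppose
$r(p_i)\to R$, and put $R_{ij}=\max\{r(p_i),r(p_j)\}$. Fix
$\epsilon>0$. If $|p_i-p_j|\ge\epsilon R_{ij}$, then Definition
\ref{uc}, applied to $(p_i-x)/R_{ij}$ and $(p_j-x)/R_{ij}$ for each
$x\in X$, gives
$$R\le r\Bigl(\frac{p_i+p_j}2\Bigr)\le(1-\delta)R_{ij},$$
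which is false for large $i,j$. So every minimizing sequence is Cauchy,
and therefore $r$ attains its minimum at exactly one point $v$. If
$T(X)\subset X$ then $r(T^{-1}v)=\sup_{x\in X}|v-Tx|\le r(v)$, and so
$T^{-1}v=v$.
\end{proof}

\subsection{Essentiality and proof of Theorem \ref{main}}

The space $V(E)$ is infinite dimensional when $E\ne0$, so Theorem
\ref{main} is a consequence of the following statement.

\begin{thm}\label{free}
For every unitary representation $\rho$ of $F_2$ on a uniformly convex
Banach space $E$, the linear map $V(E)\to\QC(F_2;\rho)$,
$e\mapsto[H_e]$, is injective.
\end{thm}

\begin{proof}
Suppose that $D=H_e-F$ is bounded for some cocycle $F$. Put $s_n=a^nb$
for $n\ge1$, so that $H_e(s_n)=e_n$. Let $S$ be the semigroup generated
by the $s_n$. Every $g\in S$ begins with a power of $a$, so
\eqref{concat} and the cocycle identity for $F$ give
$$D(s_ng)=D(s_n)+s_nD(g).$$
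Thus each of the isometries $T_n(x)=D(s_n)+s_nx$ maps the bounded set
$D(S)$ into itself. By Lemma \ref{center} they have a common fixed
point $v$, that is, $D(s_n)=v-s_nv$ for all $n$. The cocycle
$F'(g)=F(g)+v-gv$ therefore satisfies
$$F'(s_n)=F(s_n)+D(s_n)=e_n\qquad\text{for all }n\ge1.$$
Since $e_1=e_2=0$, it vanishes at $ab$ and $a^2b$. These two elements
generate $F_2$, so $F'=0$, and hence $e=0$.
\end{proof}

\begin{remark}\label{reflexive}
Theorem \ref{free} holds for every reflexive $E$. Uniform convexity was
used only to find $v$, and for that one can quote the Ryll-Nardzewski
theorem \cite{NA}: a semigroup of weakly continuous, affine, distance
preserving maps of a nonempty weakly compact convex subset of a Banach
space into itself has a common fixed point. Apply it to the semigroup
generated by the $T_n$, acting on the closed convex hull of $D(S)$,
which is weakly compact by reflexivity. This answers Rolli's question.
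The proof in Section \ref{s:embedded} then gives Corollary \ref{acyl}
for reflexive spaces as well.
\end{remark}

\begin{example}
Let $E=\ell^1_0(F_2)$ be the space of summable functions with sum zero,
with the regular representation. This is one of the cases left open in
\cite[Section 1.3]{BBF}. The inclusion $E\to\ell^2(F_2)$ is bounded and
equivariant. So if $e\in V(E)$ and $H_e$ is inessential in $E$, it is
also inessential in $\ell^2(F_2)$, and $e=0$ by Theorem \ref{free}.
Hence $\dim\QC(F_2;\ell^1_0(F_2))=\infty$.
\end{example}

\section{Extension from hyperbolically embedded subgroups}\label{s:embedded}

Acylindrically hyperbolic groups are those that act acylindrically and
non-elementarily on some Gromov hyperbolic space \cite{osin}. We pass
from $F_2$ to such a group by the route taken in \cite[Section 4]{BBF}.
Hyperbolically embedded subgroups, defined in \cite{DGO}, enter only
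through the next two theorems. Neither involves the geometry of $E$.

\begin{thm}[{\cite[Theorem 1.4]{HO}}]\label{extend}
Let $L$ be hyperbolically embedded in $G$, and let $G$ act on a normed
space $E$ by linear isometries. There is a linear map $\iota$ from
anti-symmetric quasi-cocycles $L\to E$ to anti-symmetric quasi-cocycles
$G\to E$ such that $\iota(H)|_L=H$ for every $H$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{osin}, \cite[Theorem 6.14]{DGO}}]\label{embed}
An acylindrically hyperbolic group $G$ has a maximal finite normal
subgroup $K$, and a hyperbolically embedded subgroup that is the direct
product of a free group of rank two with $K$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{acyl}]
Let $L=F_2\times K$ be given by Theorem \ref{embed}. Let $E$ be the
space of $\rho$, and $E^K\ne0$ the subspace of vectors fixed by $K$. It
is $G$-invariant because $K$ is normal. For $e\in V(E^K)$ the values of
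$H_e$ lie in $E^K$, so the formula
$$\bar H_e(gk)=H_e(g)\qquad(g\in F_2,\ k\in K)$$
defines an anti-symmetric quasi-cocycle on $L$. By Theorem
\ref{extend}, $\iota(\bar H_e)$ is a quasi-cocycle on $G$ that depends
linearly on $e$ and restricts to $H_e$ on $F_2$. If it is the sum of a
cocycle and a bounded function, then so is $H_e:F_2\to E$, and $e=0$ by
Theorem \ref{free}. Thus the infinite dimensional space $V(E^K)$ embeds
in $\QC(G;\rho)$.
\end{proof}

\end{document}
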